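# The Volume and Shape of the Available Autocorrelations in Joint Source-Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint source-channel (s/c) decoder of Kanter, Kfir and Keren describes a binary source by its autocorrelations. These authors showed that the available sets of $k$ autocorrelations form a convex body. They asked about its shape, and whether its share of the cube $[-1,1]^k$ decays exponentially. We prove that this share is $[(\pi e+o(1))/(4k)]^{k/2}$. The formula follows from a result on the shape: a uniformly random positive definite set of autocorrelations, multiplied by any fixed factor in $(0,1)$, is available with probability tending to one. The classical arcsine construction loses a factor $2/\pi$. As a consequence, all but an exponentially small fraction of the available sets have entropy close to zero. For these sets, a prior computed in $O(k^2)$ operations is within an arbitrarily small number of bits per symbol of the prior obtained from the $2^k\times2^k$ transfer matrix.

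## 1. Introduction

A source that is transmitted without compression keeps its redundancy, and a decoder can use this redundancy against the channel noise. Separate compression and error correction are optimal for infinitely long blocks [2]. Joint s/c decoding is of interest when blocks are finite or the encoder must be simple.

In the scheme of Kanter, Kfir and Keren [1], the side information of the decoder is a set of autocorrelations of the source. This set determines the entropy, the Shannon limit and the block priors. The decoder is studied in [1] by simulation. The general result proved there is that the sets which binary sequences can have form a convex body, whose volume and shape are left open. We determine the exact growth rate of the volume and the asymptotic extent of the body in almost every direction. We then draw consequences for the entropy and the priors. The message passing algorithm itself is neither changed nor analyzed here.

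Section 2 reviews what is known and states the main results. Section 3 constructs binary sequences with a prescribed spectrum. Sections 4 and 5 show that the construction applies to random autocorrelations, and Section 6 completes the proofs. Section 7 returns to joint s/c coding.

## 2. Available sets of autocorrelations

For $x\in\{\pm1\}^L$ put
$$C_j(x)=\frac1L\sum_{t=1}^L x_t\,x_{(t+j)\bmod L}.$$
A vector $C=(C_1,\dots,C_k)$ is *available* if it is a limit of such vectors, with $L$ unrestricted. Let $\mathcal A_k$ be the set of available vectors, and let $V_k=2^{-k}\operatorname{vol}\mathcal A_k$. Equivalently, $\mathcal A_k$ consists of the autocorrelations of stationary $\pm1$ processes. One direction follows by taking weak limits of randomly shifted cyclic sequences, and the other is Lemma 1(b) below.

The description of these autocorrelations is an old problem [3, 4]; see [5] for a recent account. Martins de Carvalho and Clark [6] showed that $\mathcal A_k$ is a polytope and tabulated it for $k\le5$. The Simplex calculation of [1] gave the fractions $1/2$, $0.222$, $0.085$ and $0.034$ for $k=2,3,4,5$.

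Two classical facts give bounds for all $k$. First, $\mathcal A_k$ lies in the body $\mathcal P_k$ of vectors for which the matrix $(C_{|a-b|})_{0\le a,b\le k}$, with $C_0=1$, is positive semidefinite. The volume of this body is known (see [7, 8] and Section 4):
$$U_k=2^{-k}\operatorname{vol}\mathcal P_k=\prod_{t=1}^{k-1}\frac{(2t)!!}{(2t+1)!!}=\Big(\frac{\pi e}{4k}\Big)^{k/2}k^{O(1)}.\tag{1}$$
Second, the signs of a Gaussian process with autocorrelations $C_j$ have autocorrelations $\frac2\pi\arcsin C_j$ [9]. This map sends $\mathcal P_k$ into $\mathcal A_k$ with Jacobian at least $(2/\pi)^k$. Hence
$$(2/\pi)^k\,U_k\le V_k\le U_k.\tag{2}$$

These results have three limitations.

(a) The exact calculations involve exponentially many configurations, so they reach only small $k$.

(b) The bounds (2) already imply superexponential decay, but they differ by an exponential factor. I know of no better bounds.

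(c) No argument that treats all of $\mathcal P_k$ alike can avoid a constant loss. Available vectors obey $|C_1|\le(1+C_2)/2$ [1]. The vector $C_j=\cos(2\pi j/3)$ lies in $\mathcal P_k$, and no multiple of it by a factor above $2/3$ is available.

We show that the loss disappears for almost every vector.

**Theorem 1 (shape).** *Let $C$ be uniformly distributed on $\mathcal P_k$. For every fixed $\delta\in(0,1)$,*
$$\Pr\big[(1-\delta)C\in\mathcal A_k\big]\to1\qquad(k\to\infty).$$

**Theorem 2 (volume).** *We have $V_k=U_k\,e^{-o(k)}$, that is,*
$$V_k=\Big(\frac{\pi e+o(1)}{4k}\Big)^{k/2}.$$

The linear program of [1] imposes the autocorrelations on a distribution of $2k$ successive spins. Its feasible region lies between $\mathcal A_k$ and $\mathcal P_k$, so both theorems hold for that region as well.

The closest related work concerns correlation matrices with no stationarity, where the two bodies are the cut polytope and the elliptope. Their volumes are compared in [10], and it is shown in [11] that the ratio tends to one. This does not decide the present problem. Toeplitz matrices have measure zero among correlation matrices, and a distribution on $k+1$ spins need not extend to a stationary sequence.

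## 3. Binary sequences with a prescribed spectrum

Integrals over the circle $\mathbb T$ and over tori are normalized to total mass one. For an even function $r$ on $\mathbb T$, write
$$[r]=\Big(\int r(\theta)\cos j\theta\,d\theta\Big)_{j=1}^k .$$
Constant functions have $[r]=0$.

Parts (a) and (b) of the first lemma are known [1, 5, 6]. Part (c) inverts the arcsine law, as in Krivine's argument [12].

**Lemma 1.**

*(a) $\mathcal A_k$ is convex.*

*(b) If random variables $y_t\in[-1,1]$ satisfy $\mathbb E\,y_ty_{t+j}=C_j$ for all $t$ and $1\le j\le k$, then $C\in\mathcal A_k$. In particular, $0\in\mathcal A_k$.*

*(c) If $r\ge0$ is even and square integrable, then $[r]\in2\|r\|_2\,\mathcal A_k$.*

*Proof.* (a) Concatenate many periods of two sequences in the desired proportion. Only $O(k)$ products in each autocorrelation cross a junction.

(b) Given $y$, choose independent signs $x_1,\dots,x_L$ with means $y_t$. Then $\mathbb E\,C_j(x)=C_j+O(k/L)$. The vector of expectations lies in $\mathcal A_k$ by (a), and $\mathcal A_k$ is closed.

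(c) By scaling, assume $\|r\|_2=1/2$. Let $c_j$ be the Fourier coefficients of $r$, so that $0\le c_0\le1/2$ and $\sum c_j^2=1/4$. Since $|\sin u-u|\le|u|^3/6$, the function
$$1+\frac\pi2(r-c_0)+\sum_{j\ne0}\Big(\sin\frac{\pi c_j}2-\frac{\pi c_j}2\Big)e^{ij\theta}$$
is at least $1-\pi/4-(\pi/4)^3/6>0$. It is therefore the spectral density of a Gaussian process of variance one with autocorrelations $\sin(\pi c_j/2)$. The signs of this process have autocorrelations $c_j$. ∎

Part (c) will absorb small errors. Most of the spectrum will come from quasi-periodic sequences. For these we need a function that is close to $\pm1$ and has no two parallel frequencies. An integer vector is called *primitive* if its entries have greatest common divisor one.

**Lemma 2.** *For every $\delta>0$ there are $d\ge2$, a finite set $S\subset\mathbb Z^d$ of primitive vectors, no two equal up to sign, and a function*
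$$F(\varphi)=\sum_{m\in S}a_m\cos(m\cdot\varphi)$$
*on $\mathbb T^d$ such that $|F|\le1$ and $w:=\frac12\sum_m a_m^2\ge1-\delta$.*

*Proof.* Let $\chi(t)=\sin(\pi t/2)$, which is completely multiplicative on the integers. The square wave $\operatorname{sq}(\varphi)=\operatorname{sign}\cos\varphi$ has Fourier coefficients $\frac2\pi\chi(m)/m$ for $m\ne0$, and mean zero. Its part with frequencies divisible by $t$ is therefore $(\chi(t)/t)\operatorname{sq}(t\varphi)$. With $\mu$ the Möbius function, put
$$G(\varphi)=\sum_{t\ge1}\mu(t)\Big(\frac{\chi(t)}t\Big)^d\prod_{a=1}^d\operatorname{sq}(t\varphi_a).$$
The coefficient of $G$ at $m\ne0$ is that of $\prod_a\operatorname{sq}(\varphi_a)$ multiplied by $\sum_{t\mid\gcd(m)}\mu(t)$. It vanishes unless $m$ is primitive, and the mean of $G$ is zero.

The term $t=1$ has modulus one almost everywhere. Hence $1-\eta\le|G|\le1+\eta$, where $\eta=\sum_{t\ge2}t^{-d}\to0$ as $d\to\infty$. The Fejér means of $G/(1+\eta)$ are even, are bounded by one, have only primitive frequencies, and converge in $L^2$. Take $d$ large, and let $F$ be a Fejér mean of sufficiently high order. ∎

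Fix such an $F$, and let $f$ be a positive, continuous, even probability density on $\mathbb T$. For $\Theta\in\mathbb T^d$, the sequence $F(\varphi+t\Theta)$ has spectral lines at $\pm m\cdot\Theta$. We want all these lines to be distributed according to $f$ at once. We therefore draw $\Theta$ with weight
$$\Psi(\Theta)=\prod_{m\in S}f(m\cdot\Theta).$$

Since $m\in S$ is primitive, a unimodular change of variables gives coordinates $(\theta,\xi)\in\mathbb T\times\mathbb T^{d-1}$ with $\theta=m\cdot\Theta$. Under $\Psi$, the marginal density of $\theta$ is $fD_m$, where
$$D_m(\theta)=\int\prod_{m'\in S\setminus\{m\}}f(m'\cdot\Theta)\,d\xi .$$
The function $D_m$ is positive and even. Put
$$\varepsilon(f)=\max_{m\in S}\int f\,|D_m-1|.$$
The requirement that $\varepsilon(f)$ be small is a pseudorandomness condition, modeled on the linear forms condition of Green and Tao [13].

**Proposition 3.** *There is an even function $r\ge0$ such that $w[f]-[r]\in\mathcal A_k$ and*
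$$\|r\|_2^4\le(|S|+1)\,\varepsilon(f)\int f^3 .$$

*Proof.* Reduce the weight to
$$\Psi'(\Theta)=\prod_{m\in S}\frac{f(m\cdot\Theta)}{\max\{1,D_m(m\cdot\Theta)\}}.$$
The marginal density $g_m$ of $m\cdot\Theta$ under $\Psi'$ is even and satisfies
$$g_m\le\frac{fD_m}{\max\{1,D_m\}}\le f.$$
In particular, $Z=\int\Psi'=\int g_m\le1$. We have $\int\Psi=\int fD_m\ge1-\varepsilon(f)$. Using $1-\prod u_m\le\sum(1-u_m)$ for $u_m\in[0,1]$, we get
$$Z\ge\int\Psi-\sum_m\int f\,(D_m-1)_+\ge1-(|S|+1)\varepsilon(f).$$

With probability $Z$, draw $\Theta$ from $\Psi'/Z$, draw $\varphi$ uniformly and independently, and set $y_t=F(\varphi+t\Theta)$. Otherwise set $y_t=0$ for all $t$. Averaging over $\varphi$ removes the cross terms, so
$$\mathbb E\,y_ty_{t+j}=\int g(\theta)\cos j\theta\,d\theta,\qquad g=\frac12\sum_m a_m^2\,g_m .$$
By Lemma 1(b), $[g]\in\mathcal A_k$.

Put $r=wf-g$. Since $w=\int F^2\le1$, we have $0\le r\le f$ and $\int r=w(1-Z)\le1-Z$. By the Cauchy–Schwarz inequality,
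$$\|r\|_2^4\le\int r\int r^3\le(1-Z)\int f^3 .\qquad∎$$

## 4. Random autocorrelations and the reflection coefficients

We use the standard parametrization of $\mathcal P_k$. For $\alpha_1,\dots,\alpha_k\in(-1,1)$, put $\Phi_0=\Phi_0^*=1$ and
$$\Phi_j=z\Phi_{j-1}-\alpha_j\Phi^*_{j-1},\qquad\Phi_j^*=\Phi^*_{j-1}-\alpha_jz\Phi_{j-1},\qquad\sigma_j^2=\prod_{t\le j}(1-\alpha_t^2).\tag{3}$$
The following facts are classical; see [7] and [14, Chapter 1].

- $\Phi_j^*(z)=z^j\Phi_j(1/z)$ has no zero in the closed unit disc.
- $f_j(\theta)=\sigma_j^2/|\Phi_j^*(e^{i\theta})|^2$ is an even probability density.
- The map $\alpha\mapsto C=[f_k]$ is a diffeomorphism of $(-1,1)^k$ onto the interior of $\mathcal P_k$.
- $C_j-\sigma_{j-1}^2\alpha_j$ depends only on $\alpha_1,\dots,\alpha_{j-1}$.
- $\sigma_k^2$ is the least mean square error of linear prediction from $k$ previous values, for a process with autocorrelations $C$.

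The Jacobian of the map is therefore $\prod_j(1-\alpha_j^2)^{k-j}$. Integration and Stirling's formula give (1). For uniform $C$, the $\alpha_j$ are independent, with densities proportional to $(1-\alpha^2)^{k-j}$; compare [15]. They are symmetric, with variances
$$v_j=\frac1{2(k-j)+3}.$$

The last few coefficients are large, and we treat them separately. Put
$$\ell=\lfloor k/\ln^9k\rfloor,\qquad n=k-\ell .$$
The letter $K$ denotes constants, and $\tilde O$ hides powers of $\ln k$. For $j\le n$, the density of $\alpha_j$ is at most $K\sqrt{k-j}\,(1-\alpha^2)^{k-j}$. Hence, for all $p\ge2$ and fixed $a,b\ge0$,
$$\|\alpha_j\|_p^2\le\frac{Kp}{k-j},\qquad\mathbb E\,\frac{|\alpha_j|^a}{(1-|\alpha_j|)^b}=O\big((k-j)^{-a/2}\big).\tag{4}$$

Let $b_j=z\Phi_j/\Phi_j^*$. It has modulus one on the unit circle and modulus less than one inside. By (3),
$$b_j=z\,\frac{b_{j-1}-\alpha_j}{1-\alpha_jb_{j-1}},\qquad f_j=f_{j-1}\,\frac{1-\alpha_j^2}{|1-\alpha_jb_{j-1}|^2},\tag{5}$$
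where the second identity holds at $z=e^{i\theta}$.

We now show that the values of $f_n$ at different angles decorrelate. The cancellation of oscillating terms by summation by parts is familiar from the analysis of Prüfer phases [16].

**Lemma 4.** *Fix $N$. For angles $\theta_1,\dots,\theta_N$, let $\Delta$ be the least value of $|1-e^{i\psi}|$ over $\psi=2\theta_a$ and $\psi=\theta_a\pm\theta_b$ with $a\ne b$. Uniformly in the angles,*
$$\mathbb E\prod_{a=1}^Nf_n(\theta_a)=\tilde O(1),$$
*and, if $\Delta>0$,*
$$\mathbb E\prod_{a=1}^Nf_n(\theta_a)=1+\tilde O(k^{-1/2}/\Delta).$$

*Proof.* Let $\Pi_j=\prod_af_j(\theta_a)$, so that $\Pi_0=1$. Write $\beta_a=b_{j-1}(e^{i\theta_a})$. By (5),
$$\frac{\Pi_j}{\Pi_{j-1}}=\prod_a\Big(1+\sum_{t\ge1}\alpha_j^t(\beta_a^t+\beta_a^{-t})\Big)=1+\alpha_jR+\alpha_j^2Q+O\Big(\frac{|\alpha_j|^3}{(1-|\alpha_j|)^N}\Big).$$
Here $R$ and $Q$ depend only on $\alpha_1,\dots,\alpha_{j-1}$. The term $Q$ is the sum of the monomials $\beta_a^{\pm2}$ and $\beta_a^{\pm1}\beta_b^{\pm1}$ with $a<b$.

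For each such monomial $u$, let $u_j$ be its value with $b_j$ in place of $b_{j-1}$, and put $Y_j(u)=\mathbb E\,\Pi_ju_j$. Independence, symmetry and (4) give
$$\mathbb E\Pi_j-\mathbb E\Pi_{j-1}=v_j\sum_uY_{j-1}(u)+O\big((k-j)^{-3/2}\big)\,\mathbb E\Pi_{j-1}.\tag{6}$$
Since $|Y_j(u)|\le\mathbb E\Pi_j$, we obtain $\mathbb E\Pi_j\le(k/\ell)^K=\tilde O(1)$ for all $j\le n$. This is the first claim.

On the unit circle, (5) gives $|b_j-zb_{j-1}|\le2|\alpha_j|/(1-|\alpha_j|)$. Also $\Pi_j/\Pi_{j-1}-1=O(|\alpha_j|(1-|\alpha_j|)^{-N})$. By (4),
$$Y_j(u)=\omega\,Y_{j-1}(u)+\tilde O(k^{-1/2}).$$
Here $\omega$ is the value of the monomial at $\beta_a=e^{i\theta_a}$, so $|\omega-1|\ge\Delta$. Since $\sum_{j\le n}v_j=\tilde O(1)$,
$$(\omega-1)\sum_{j\le n}v_jY_{j-1}=\sum_{j\le n}v_j(Y_j-Y_{j-1})+\tilde O(k^{-1/2}).$$
The $v_j$ are increasing, so summation by parts bounds the sum on the right by $O(v_n\max_j|Y_j|)=\tilde O(1/k)$. Summing (6) over $j\le n$ now proves the second claim. ∎

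**Lemma 5.** *For fixed $F$, we have $\varepsilon(f_n)\int f_n^3\to0$ in probability.*

*Proof.* Consider a fixed finite family of nonzero integer linear forms on a torus, no two equal up to sign. A nonzero integer form is uniformly distributed on $\mathbb T$. Hence the values of the forms have $\Delta<k^{-1/4}$ only on a set of measure $O(k^{-1/4})$. By Lemma 4, the expected integral of the product of $f_n$ over the family is $1+\tilde O(k^{-1/4})$.

The integral $\int f_nD_m=\int\Psi$ is of this kind. So is $\int f_nD_m^2$. Its variables are $(\theta,\xi,\xi')$, and its forms are $\theta$ together with the forms $m'\cdot\Theta$, $m'\ne m$, evaluated at $(\theta,\xi)$ and at $(\theta,\xi')$. No $m'$ is parallel to $m$, so each of the latter forms depends on $\xi$ or on $\xi'$. Thus no two forms agree up to sign.

Expanding the square gives
$$\mathbb E\int f_n(D_m-1)^2=\tilde O(k^{-1/4}).$$
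By the Cauchy–Schwarz inequality, $\mathbb E\,\varepsilon(f_n)=\tilde O(k^{-1/8})$. Lemma 4 also gives $\mathbb E\int f_n^3=\tilde O(1)$. By Markov's inequality, with probability tending to one we have $\varepsilon(f_n)\le k^{-1/10}$ and $\int f_n^3\le k^{1/20}$. ∎

## 5. The last reflection coefficients

The random vector is $C=[f_k]$, whereas Lemma 5 concerns $f_n$. These two densities are not close. However, their first $k$ Fourier coefficients differ by those of a uniformly small function.

**Lemma 6.** *There is an even trigonometric polynomial $T$ with $[f_k]=[f_n]+[T]$ and $\|T\|_\infty\to0$ in probability.*

*Proof.* **(i) A formula for the difference.** Define the Schur iterates by $\gamma_k=0$ and
$$\gamma_{j-1}=\frac{\alpha_j+z\gamma_j}{1+\alpha_jz\gamma_j}.$$
They are rational functions with real coefficients, of modulus less than one on the closed disc. On the unit circle,
$$1-|\gamma_{j-1}|^2=\frac{(1-\alpha_j^2)(1-|\gamma_j|^2)}{|1+\alpha_jz\gamma_j|^2},\qquad1-b_{j-1}\gamma_{j-1}=\frac{(1-\alpha_jb_{j-1})(1-b_j\gamma_j)}{1+\alpha_jz\gamma_j}.$$
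Together with (5), this shows that $f_j(1-|\gamma_j|^2)/|1-b_j\gamma_j|^2$ does not depend on $j$. This is Khrushchev's formula [17]. Taking $j=k$ and $j=n$ gives
$$f_k=f_n\Big(1+2\operatorname{Re}\frac{b_n\gamma_n}{1-b_n\gamma_n}\Big).$$
On the circle, $f_nb_n=\sigma_n^2z^{n+1}/(\Phi_n^*)^2$. Therefore
$$f_k-f_n=2\operatorname{Re}\big(z^{n+1}h(z)\big),\qquad h=\frac{\sigma_n^2\gamma_n}{(\Phi_n^*)^2(1-b_n\gamma_n)}.$$
The function $h$ is analytic on the closed disc and has real Taylor coefficients $h_t$. So we may take
$$T=2\operatorname{Re}\Big(z^{n+1}\sum_{t<\ell}h_tz^t\Big).$$

**(ii) Reduction to a smaller circle.** Let $\rho=1-1/\ell$. For $|z|=1$, Cauchy's formula gives
$$\sum_{t<\ell}h_tz^t=\int h(\rho e^{i\psi})\sum_{t<\ell}\big(ze^{-i\psi}/\rho\big)^t\,d\psi .$$
Since $\rho^{-\ell}\le4$, the geometric sum has modulus at most $\min\{4\ell,\;5/|1-ze^{-i\psi}|\}$. Hence
$$\|T\|_\infty\le K\ln k\,\max_{|z|=\rho}|h(z)|.\tag{7}$$

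Put $\Lambda_j=(|\Phi_j^*|^2-|z\Phi_j|^2)/\sigma_j^2$. By (3),
$$|\Phi_j^*|^2-|\Phi_j|^2=(1-\alpha_j^2)\big(|\Phi_{j-1}^*|^2-|z\Phi_{j-1}|^2\big),$$
so $\Lambda_j$ is nondecreasing in $j$ inside the disc. Set $\ell_1=\lfloor k/\ln^4k\rfloor$ and $n_1=k-\ell_1\le n$. Inside the disc,
$$|h|\le\frac{\sigma_n^2}{|\Phi_n^*|^2(1-|b_n|)}\le\frac2{\Lambda_n}\le\frac2{\Lambda_{n_1}}.\tag{8}$$

**(iii) The polynomials on the smaller circle.** Fix $z$ with $|z|=\rho$. By (3),
$$\Phi_j-z^j=-\sum_{t\le j}z^{j-t}\alpha_t\Phi_{t-1}^*,\qquad\Phi_j^*-1=-\sum_{t\le j}\alpha_tz\Phi_{t-1}.$$
Both are sums of martingale differences. Real martingale differences satisfy $\|\sum d_t\|_p^2\le(p-1)\sum\|d_t\|_p^2$ for $p\ge2$ [18]. For complex ones the same holds with an extra factor $2$.

Take $p=\ln k$ and $X=\max_{j\le n_1}\|\Phi_j^*(z)\|_p$, which is finite and at least one. Use (4) and $\sum_{t\ge0}\rho^{2t}\le\ell$. For $j\le n_1$ we get first
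$$\|\Phi_j-z^j\|_p^2\le\frac{Kp^2X^2\ell}{k-j},$$
and then
$$\|\Phi_j^*-1\|_p^2\le Kp^2\sum_{t\le n_1}\frac1{k-t}\Big(\rho^{2(t-1)}+\frac{p^2X^2\ell}{k-t}\Big)\le\frac{Kp^4X^2\ell}{\ell_1}=O\Big(\frac{X^2}{\ln k}\Big).$$
Thus $X\le1+o(1)X$, and so $X\le2$ for large $k$. Since $\rho^{n_1}\to0$, both $\|\Phi_{n_1}^*-1\|_p$ and $\|\Phi_{n_1}\|_p$ tend to zero, uniformly on $|z|=\rho$.

By Bernstein's inequality, the maximum modulus of a polynomial of degree at most $k$ on a circle is at most twice its maximum over $8k$ equally spaced points. The expectation of the latter maximum is at most $(8k)^{1/p}=O(1)$ times the largest $p$-norm. Hence, with probability tending to one,
$$|\Phi_{n_1}^*|\ge\tfrac34\quad\text{and}\quad|\Phi_{n_1}|\le\tfrac14\quad\text{on the whole circle }|z|=\rho .$$

On this event $\Lambda_{n_1}\ge1/(2\sigma_{n_1}^2)$ on that circle. Then (7) and (8) give $\|T\|_\infty\le K\sigma_{n_1}^2\ln k$. Finally,
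$$\mathbb E\,\sigma_{n_1}^2=\prod_{j\le n_1}(1-v_j)=O\big(\sqrt{\ell_1/k}\big)=O(\ln^{-2}k),$$
and Markov's inequality completes the proof. ∎

## 6. The shape and the volume

*Proof of Theorem 1.* By Lemma 2, fix $F$ with $w\ge1-\delta/2$. Apply Proposition 3 to $f_n$, and take $T$ from Lemma 6. The function
$$r'=r+w\,(T+\|T\|_\infty)$$
is even and nonnegative, and
$$wC=\big(w[f_n]-[r]\big)+[r'].$$
The first term lies in $\mathcal A_k$. The second lies in $2\|r'\|_2\,\mathcal A_k$ by Lemma 1(c). By convexity,
$$\frac{w}{1+2\|r'\|_2}\,C\in\mathcal A_k .$$
Lemmas 5 and 6 show that $\|r'\|_2\le\|r\|_2+2\|T\|_\infty\to0$ in probability. When $\|r'\|_2\le\delta/4$, the factor in front of $C$ is at least $1-\delta$. Since $\mathcal A_k$ is convex and contains $0$, it then contains $(1-\delta)C$. ∎

*Proof of Theorem 2.* For every fixed $\delta$, Theorem 1 gives
$$(1-o(1))(1-\delta)^k\,U_k\le V_k\le U_k .$$
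Since $\delta$ is arbitrary, $V_k=U_ke^{-o(k)}$. Now use (1). ∎

## 7. Joint s/c coding of a typical source

Let $H(C)$ be the largest entropy rate, in bits, of a stationary $\pm1$ process with autocorrelations $C$. This is the entropy that the transfer matrix of [1] computes. Let $H_2$ be the binary entropy function. On a binary symmetric channel with flip rate $\nu$, the Shannon limit for the source of maximal entropy is the rate
$$\frac{1-H_2(\nu)}{H(C)}.\tag{9}$$
Write $\sigma^2(C)$ for the least error of linear prediction from $k$ previous values.

**Theorem 3.** *Let $C$ be uniformly distributed on $\mathcal A_k$. For fixed $s\in(0,1)$,*
$$\Pr[\sigma^2(C)\ge s]\le(1-s^2)^{k/2}e^{o(k)}.\tag{10}$$
*For fixed $p\in(0,1/2)$ and $s=4p(1-p)$,*
$$(1-s)^k\le\Pr[H(C)\ge H_2(p)]\le(1-s^2)^{k/2}e^{o(k)}.\tag{11}$$

*Proof.* Put $\lambda=s^2/(1-s^2)$. Use the Jacobian of Section 4 and the bound $\int_{-1}^1(1-\alpha^2)^t\,d\alpha\le\sqrt{\pi/t}$. They give
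$$\operatorname{vol}\{C\in\mathcal P_k:\sigma^2\ge s\}\le s^{-\lambda k}\int_{\mathcal P_k}\sigma^{2\lambda k}\,dC\le s^{-\lambda k}\prod_{t=0}^{k-1}\sqrt{\frac\pi{t+\lambda k}}.$$
By Stirling's formula, the right side is $[\pi e(1-s^2)/k]^{k/2}e^{O(1)}$. By Theorem 2, $\operatorname{vol}\mathcal A_k=(\pi e/k)^{k/2}e^{o(k)}$. Division gives (10).

For a stationary process with autocorrelations $C$, let $M$ be the conditional mean of $x_0$ given the past. Then $1-\mathbb EM^2\le\sigma^2(C)$. The entropy rate is $\mathbb E\,\phi(M^2)$, where
$$\phi(u)=H_2\Big(\frac{1-\sqrt u}2\Big)=1-\frac1{\ln2}\sum_{t\ge1}\frac{u^t}{2t(2t-1)}.$$
This function is concave and strictly decreasing, so $H(C)\le\phi(1-\sigma^2(C))$. Since $H_2(p)=\phi(1-s)$, the event in (11) implies $\sigma^2(C)\ge s$. This proves the upper bound.

For the lower bound, flip each bit of a stationary process independently with probability $p$. This multiplies its autocorrelations by $(1-2p)^2=1-s$ and makes its entropy rate at least $H_2(p)$. Hence the event in (11) contains $(1-s)\mathcal A_k$. ∎

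Theorem 2 is essential here. With only the lower bound in (2), the estimate (10) would acquire a factor $(\pi/2)^k$ and would be empty for small $s$.

For a fixed channel with $\nu<1/2$, the limit (9) thus exceeds any fixed rate on all but an exponentially small fraction of $\mathcal A_k$.

Theorem 3 also bears on the cost of the priors, which [1] identifies as the main disadvantage of the statistical mechanical approach. The coefficients $a_1,\dots,a_k$ of the best linear predictor follow from $C$ by the Levinson recursion in $O(k^2)$ operations. Fix $s\le1/2$, and let the prior give probability $1-s$ to the sign of $\sum_ja_jx_{t-j}$, with ties broken arbitrarily.

A wrong sign makes the squared prediction error at least one, so it has probability at most $\sigma^2(C)$. If $\sigma^2(C)\le s$, the logarithmic loss of this prior is therefore at most $H_2(s)$ per bit, for every stationary source with autocorrelations $C$. In particular, it exceeds the loss of the transfer matrix prior by at most $H_2(s)$.

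By (10), this holds on all but an exponentially small fraction of $\mathcal A_k$, however small the fixed $s$ is. The prior costs $O(k)$ operations per bit and needs no saddle point equations. The guarantee is additive, and it does not assert that a particular decoder attains (9).

## 8. Concluding remarks

The available fraction decays like $k^{-k/2}$. At exponential order it is fixed by positive definiteness alone, although in special directions the restriction to binary values costs a constant factor. The proof works because a typical spectrum is irregular enough to accommodate all the significant harmonics of a nearly binary quasi-periodic sequence at once.

The results are asymptotic and concern two-point autocorrelations. We have not determined the subexponential ratio $V_k/U_k$, nor how fast $\delta$ may tend to zero in Theorem 1. The exact exponent in (11) also remains open.

## References

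1. I. Kanter, H. Kfir and S. Keren, An efficient joint source-channel decoder with dynamical block priors, arXiv:cond-mat/0412574 (2004).
2. C. E. Shannon, A mathematical theory of communication, *Bell Syst. Tech. J.* **27** (1948), 379–423, 623–656.
3. B. McMillan, History of a problem, *J. Soc. Indust. Appl. Math.* **3** (1955), 119–128.
4. E. Masry, On covariance functions of unit processes, *SIAM J. Appl. Math.* **23** (1972), 28–33.
5. X. Emery and C. Lantuéjoul, On the compatibility between the spatial moments and the codomain of a real random field, arXiv:2602.03740.
6. J. L. Martins de Carvalho and J. M. C. Clark, Characterizing the autocorrelations of binary sequences, *IEEE Trans. Inform. Theory* **29** (1983), 502–508.
7. O. Barndorff-Nielsen and G. Schou, On the parametrization of autoregressive models by partial autocorrelations, *J. Multivariate Anal.* **3** (1973), 408–419.
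8. T. Erben, Natural coordinates for constrained correlation functions: Partial autocorrelations and the geometry of positive power spectra, arXiv:2609.24500.
9. J. H. Van Vleck and D. Middleton, The spectrum of clipped noise, *Proc. IEEE* **54** (1966), 2–19.
10. D. Avis, L. Devroye and A. Deza, On the volumes of the elliptope, metric polytope, and cut polytope, arXiv:2604.16735.
11. The cut polytope inside the elliptope: The geometry of Kendall and Pearson correlation matrices, arXiv:2612.47577.
12. J.-L. Krivine, Constantes de Grothendieck et fonctions de type positif sur les sphères, *Adv. Math.* **31** (1979), 16–30.
13. B. Green and T. Tao, The primes contain arbitrarily long arithmetic progressions, *Ann. of Math.* **167** (2008), 481–547.
14. B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, American Mathematical Society, 2005.
15. F. Gamboa and A. Rouault, Canonical moments and random spectral measures, arXiv:0801.4400.
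16. A. Kiselev, Y. Last and B. Simon, Modified Prüfer and EFGP transforms and the spectral analysis of one-dimensional Schrödinger operators, *Commun. Math. Phys.* **194** (1998), 1–45.
17. S. Khrushchev, Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$, *J. Approx. Theory* **108** (2001), 161–248.
18. E. Rio, Moment inequalities for sums of dependent random variables under projective conditions, *J. Theoret. Probab.* **22** (2009), 146–163.
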